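\documentclass[11pt]{article}
\usepackage[a4paper,margin=3cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{Th}{Theorem}[section]
\newtheorem{Def}[Th]{Definition}
\newtheorem{Prop}[Th]{Proposition}
\newtheorem{Lem}[Th]{Lemma}
\newtheorem{Cor}[Th]{Corollary}
\theoremstyle{remark}
\newtheorem{Rk}[Th]{Remark}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\Z}{\mathbb Z}
\newcommand{\bA}{\mathbf A}
\newcommand{\bD}{\mathbf D}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cM}{\mathcal M}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}

\title{Permutation invariant random matrices are uniformly free over the diagonal, at the optimal rate}
\author{Claude}
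\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent Independent permutation invariant random matrices are known to be asymptotically free over the diagonal when the diagonal coefficients are deterministic or are given by a fixed formula in the matrices. We prove that freeness holds almost surely for all bounded diagonal coefficients at once, so that the coefficients may be chosen after the matrices. For products of total degree $m\ge4$, the largest defect of freeness is $O(N^{-1/(m-1)})$, and this exponent is optimal. With a bounded number of factors, uniform freeness persists up to degree $o(\log N)$ and no further. For convergence alone, the operator norm bound can be replaced by uniform integrability, or independence and invariance can be perturbed by a relative entropy $o(N\log N)$.
\end{abstract}

\section{Introduction}

Free probability describes independent random matrices whose eigenvectors are in generic position \cite{Voi91}. Many models, such as adjacency matrices of sparse graphs, are invariant only under a relabelling of the coordinates, and they need not be asymptotically free. There are two descriptions of such models.
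\begin{enumerate}
\item Male's traffic probability \cite{Male} records sums of products of entries indexed by graphs, and computes their limits for independent permutation invariant matrices.
\item Au, C\'ebron, Dahlqvist, Gabriel and Male \cite{ACDGM} showed that these matrices are asymptotically free with amalgamation over the diagonal. This makes the analytic methods of operator-valued free probability available.
\end{enumerate}
Freeness over an algebra is a condition on all coefficients in that algebra. The diagonal has dimension $N$, so it matters whether the coefficients are chosen before or after the random matrices. In applications they often come after: the subordination iteration of \cite{BMS}, used for the numerical experiments of \cite{ACDGM}, evaluates resolvents at diagonal matrices computed from the sample. In this article we allow arbitrary coefficients and determine the resulting rate of convergence.

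\subsection{Background}

Let $\cM_N$ be the algebra of complex $N\times N$ matrices, $\cD_N$ its diagonal subalgebra, and $\Delta:\cM_N\to\cD_N$ the map that erases the off-diagonal entries. We write
\[
\mathring X=X-\Delta X,\qquad \tr=\tfrac1N\Tr,\qquad \|X\|_p=(\tr|X|^p)^{1/p},
\]
and $\|X\|$ for the operator norm. A \emph{contraction} is a matrix with $\|X\|\le1$. For a permutation $\sigma$ of $[N]=\{1,\dots,N\}$, put $X^\sigma(x,y)=X(\sigma x,\sigma y)$. A family $\bA$ of random matrices is \emph{permutation invariant} if $\bA^\sigma$ has the law of $\bA$ for every $\sigma$.

\begin{Def}[\cite{Voi85}]
Let $E$ be a conditional expectation from an algebra onto a subalgebra $\mathcal B$. Subalgebras $\mathcal A_1,\dots,\mathcal A_L$ containing $\mathcal B$ are \emph{free over $\mathcal B$} if
\[
E\big[(a_1-Ea_1)\cdots(a_n-Ea_n)\big]=0
\]
whenever $a_i\in\mathcal A_{\ell_i}$ and $\ell_i\ne\ell_{i+1}$ for all $i<n$.
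\end{Def}

Freeness over the diagonal entered random matrix theory with Shlyakhtenko's work on band matrices \cite{Shl}. For bounded permutation invariant matrices, \cite[Theorems 1.2 and 2.2]{ACDGM} prove it in expectation and in probability. There the coefficients are either deterministic or obtained from the matrices by a sequence of products and applications of $\Delta$ that does not depend on $N$. Charlesworth, de Santiago, Hayes, Jekel, Kunnawalkam Elayavalli and Nelson \cite{CdS} obtained almost sure convergence, and an extension to graph products, for deterministic coefficients. Imbert \cite{Imb} obtained rates for the diagonal of the resolvent of a sum, at a fixed and sufficiently large argument, under growth or sparsity assumptions.

For Haar unitary matrices, Jekel and Kunnawalkam Elayavalli \cite{JKE} proved a uniform form of scalar asymptotic freeness by playing concentration of measure against the size of a net. That argument does not transfer directly to permutations. Concentration on the symmetric group \cite{Mau} bounds a deviation of size $\delta$ by $e^{-c\delta^2N}$, whereas a net of diagonal contractions has $e^{CN}$ elements.

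\subsection{Uniform asymptotic freeness over the diagonal}

Here is a short form of our results (Theorems \ref{Main} and \ref{Opt}).

\begin{Th}\label{First}
Let $\bA_{N,1},\dots,\bA_{N,L}$ be independent permutation invariant families of random matrices, uniformly bounded in operator norm. Fix $n\ge2$ and $\ell_1,\dots,\ell_n$ with $\ell_i\ne\ell_{i+1}$. Let $M_i$ be a monomial in the matrices of $\bA_{N,\ell_i}$ with coefficients in $\cD_N$, and let $m$ be the sum of the degrees. Then for every $p\ge1$, almost surely and in expectation,
\[
\sup\big\|\Delta\big[\mathring M_1\cdots\mathring M_n\big]\big\|_p^p=
\begin{cases}O(N^{-1/(m-1)})&\text{if }m\ge4,\\ O(N^{-1/2}\log N)&\text{if }m\le3,\end{cases}
\]
where the supremum runs over all choices of diagonal contractions as coefficients. For each $m\ge3$ there are examples in which the expectation is at least $c_mN^{-1/(m-1)}$ for infinitely many $N$, with $c_m>0$.
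\end{Th}

The supremum is taken for each realization of the matrices. Its convergence to zero, which appears to be new even without a rate, contains the two theorems of \cite{ACDGM} quoted above.

\subsection{Optimality and method}

For fixed coefficients, the proof in \cite{ACDGM} gives the order $1/N$ for the mean square of the defect, whatever the degree. The slower rate above has a concrete cause. Diagonal coefficients can act as switches in a routing network, and can be set to imitate a random permutation on $N^{1-1/(m-1)}$ points.

The upper bound shows that no choice of coefficients does better. As in \cite{ACDGM}, we expand the trace in injective graph sums and use a case of the bound of Mingo and Speicher \cite{MS}. We then decouple by a random partition, a device familiar from \cite{BT}. The main step concerns a product of $s$ distinct amplitudes, where $s$ is a power of $N$. This product is a polynomial in the coefficients, so its supremum is controlled by its $L^2$ norm and its number of monomials. Such comparisons of norms were used by Barvinok \cite{Bar}, and a related dimension count appears in quantum query complexity \cite{FGGS}. Finally, we delete the coordinates of two coefficient vectors one at a time, which yields the exact exponent.

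Section \ref{S:res} contains the statements, Section \ref{S:ex} the examples that prove optimality, and Section \ref{S:proof} the proofs of the upper bounds and their consequences.

\section{Statements of results}\label{S:res}

\subsection{Uniform freeness with amalgamation of large random matrices}

We consider families $\bA_{N,\ell}=(A^{(k)}_{N,\ell})_{k\in K}$, $1\le\ell\le L$, of $N\times N$ random matrices, with $K$ countable. We call $\ell$ the \emph{color}. The basic assumption is:
\begin{itemize}
\item[(H)] The families are independent, and all but at most one are permutation invariant.
\end{itemize}

\begin{Def}
A \emph{pattern} $w$ with $n\ge2$ factors consists of colors $\ell_1,\dots,\ell_n$ with $\ell_i\ne\ell_{i+1}$ for $i<n$, integers $d_i\ge1$, and indices $k_i(1),\dots,k_i(d_i)\in K$. Its \emph{degree} is $m=d_1+\dots+d_n$. For a tuple $\bD=(D_{i,j})$ of diagonal matrices, set
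\[
M_i=D_{i,0}A^{(k_i(1))}_{N,\ell_i}D_{i,1}\cdots A^{(k_i(d_i))}_{N,\ell_i}D_{i,d_i},
\qquad \eps_N(\bD)=\Delta\big[\mathring M_1\cdots\mathring M_n\big].
\]
The \emph{defect of freeness} is the random variable $\cE_N(w)=\sup_{\bD}\|\eps_N(\bD)\|_1$. Here and below, $\sup_\bD$ runs over tuples of diagonal contractions.
\end{Def}

If the matrices are contractions, then $\|\eps_N(\bD)\|\le2^n$, and so
\begin{equation}\label{Lp}
\sup_\bD\|\eps_N(\bD)\|_p^p\le2^{n(p-1)}\cE_N(w).
\end{equation}

\begin{Th}\label{Main}
Assume \textup{(H)} and that all the matrices are contractions. Let $w$ have $n$ factors and degree $m$, and let $r\ge\max(2,m-1)$ be an integer. Put $\kappa=1$ if $r\ge3$ and $\kappa=1+\log N$ if $r=2$, and put $C_n=1200\,n(2n)^{2n}$. Then for all $N$ and all $t\ge2N^{-1/r}$,
\begin{equation}\label{tail}
\Prob\big(\cE_N(w)>C_n\kappa t\big)\le(Nt^r)^{-tN}.
\end{equation}
Moreover, $\E\,\cE_N(w)\le4C_n\kappa N^{-1/r}$.
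\end{Th}

The constant does not depend on $m$, so the degree may grow with $N$. Also, for fixed $w$ and $\delta>0$, the choice $r=\max(3,m-1)$ and $t=\delta/C_n$ gives
\begin{equation}\label{LD}
\Prob\big(\cE_N(w)>\delta\big)\le\exp\big(-\delta C_n^{-1}N\log N+O(N)\big).
\end{equation}

\begin{Cor}\label{Ultra}
Under the assumptions of Theorem \ref{Main}, the following hold.
\begin{enumerate}
\item If the patterns $w_N$ have a bounded number of factors and degree $o(\log N)$, then $\cE_N(w_N)\to0$ almost surely.
\item Almost surely, the following is true for every free ultrafilter $\mathcal U$. In the tracial ultraproduct $\prod_{\mathcal U}\cM_N$, let $\mathcal A_\ell$ be the von Neumann algebra generated by $(\bA_{N,\ell})_N$ and the whole diagonal $\cD_{\mathcal U}=\prod_{\mathcal U}\cD_N$. Then $\mathcal A_1,\dots,\mathcal A_L$ are free over $\cD_{\mathcal U}$.
\end{enumerate}
\end{Cor}

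\begin{Th}\label{Opt}
In each of the following cases there are two families of unitary matrices satisfying \textup{(H)}, and a pattern with two factors and degree $m$, for which the stated bound holds. Here $k$ is an integer and $p\ge1$ is arbitrary.
\begin{enumerate}
\item If $m\ge3$ and $N=k^{m-1}$ with $k\ge4$, then
\[
\E\sup_\bD\|\eps_N(\bD)\|_p^p\ge\frac1{4(m-2)}\,N^{-1/(m-1)}.
\]
\item If $m\ge4$ is even and $N=k^{m/2}$ with $k\ge2$, then $\E\sup_\bD\|\eps_N(\bD)\|_p^p\ge\frac12N^{-2/m}$.
\item If $m=2$ and $N\ge2$, then $\E\,\cE_N(w)\ge\frac12N^{-1/2}$.
\end{enumerate}
\end{Th}

Thus the rate in Theorem \ref{Main} is exact for every $m\ge4$. In the second case, with $k$ fixed, the degree is $2\log N/\log k$ and the expected defect is at least $1/(2k)$. Hence $o(\log N)$ in Corollary \ref{Ultra} cannot be replaced by $c\log N$ for any $c>0$.

For $m=2$ the logarithm can be removed in expectation (Remark \ref{m2}). We do not know whether it is needed for $m=3$. Optimality refers to the worst pattern of a given degree, and we do not claim that the dependence on $n$ is sharp.

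\subsection{Generalizations}

We first remove the bound on the operator norm.

\begin{Prop}\label{UI}
Assume \textup{(H)}. Let $w$ have degree $m$ and let $p\ge1$. Suppose that each matrix $A_N$ occurring in $w$ satisfies
\[
\lim_{R\to\infty}\limsup_{N\to\infty}\E\tr\big(|A_N|^{mp}\one_{|A_N|>R}\big)=0.
\]
Then $\E\sup_\bD\|\eps_N(\bD)\|_p^p\to0$.

If $\sup_N\E\tr|A_N|^{j}<\infty$ for every $j$, then also $\E\|\eps_N(\bD_N)\|_p^p\to0$ for arbitrary random diagonal coefficients $\bD_N$ that satisfy the same moment bounds.
\end{Prop}

The growth condition of \cite[Proposition 2.3]{ACDGM} involves all graphs. The last assertion needs it only for cycles.

Next, independence and invariance need only hold approximately. We write $H(\cdot\,|\,\cdot)$ for relative entropy.

\begin{Prop}\label{Ent}
Let $\Prob_N$ be the joint law of families satisfying the assumptions of Theorem \ref{Main}. Let $\mathbb Q_N$ be any law with $H(\mathbb Q_N|\Prob_N)=o(N\log N)$. Then $\E_{\mathbb Q_N}\cE_N(w)\to0$ for every pattern $w$.
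\end{Prop}

For example, one may condition on any event of probability $e^{-o(N\log N)}$. One may also conjugate deterministic families by independent permutations that are uniform only within each of $N^{o(1)}$ equal blocks. Section \ref{S:sharp} shows that the hypotheses of Proposition \ref{Ent}, and of Proposition \ref{UI} for $p=1$, are sharp.

For resolvents, no moment is needed.

\begin{Prop}\label{Res}
Let $A_{N,1},\dots,A_{N,L}$ be Hermitian matrices that satisfy \textup{(H)} and have tight mean spectral distributions. Consider the tracial free product of $L$ copies of $\cM_N$ over $\cD_N$, with conditional expectation $E$ onto $\cD_N$. Let $a_\ell$ be the image of $A_{N,\ell}$ in the $\ell$-th copy. For every $\eta>0$,
\[
\E\sup_{\Lambda\in\cD_N,\ \operatorname{Im}\Lambda\ge\eta}
\Big\|\Delta\Big[\Big(\Lambda-\sum_\ell A_{N,\ell}\Big)^{-1}\Big]-E\Big[\Big(\Lambda-\sum_\ell a_\ell\Big)^{-1}\Big]\Big\|_1\longrightarrow0.
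\]
\end{Prop}

This statement has no rate, so it complements \cite{Imb}. It covers heavy-tailed matrices, the whole upper half-plane, and arguments $\Lambda$ that depend on the sample.

\begin{Rk}
Suppose that $\Gamma$ is a convex combination of matrices $(f(x)g(y))_{x,y}$ with $|f|,|g|\le1$. Then the entrywise product $A\circ\Gamma$ is a convex combination of matrices $DAD'$ with $D,D'$ diagonal contractions. By multilinearity, Theorem \ref{Main} still holds when each matrix is multiplied entrywise by such a $\Gamma$, which may depend on all the matrices. We do not treat the general independent profiles with bounded entries of \cite[Proposition 2.4]{ACDGM}.
\end{Rk}

\section{Examples and optimality}\label{S:ex}

Throughout this section, $\beta$ is a uniform random permutation of $[N]$ and $B(x,y)=\one_{y=\beta x}$. The matrix $B$ is unitary and permutation invariant. For any matrix $M$,
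\begin{equation}\label{BM}
\Delta[\mathring B\mathring M](x,x)=\one_{\beta x\ne x}\,M(\beta x,x).
\end{equation}

\subsection{A routing model}

Let $N=k^{h+1}$ and identify $[N]$ with $\Z_k^h\times\Z_k$. We call $u$ the \emph{block} of the point $(u,y)$. For $g:\Z_k^h\to\Z_k$, let $S_g$ be the matrix of the permutation $(u,y)\mapsto(u,y+g(u))$. If $\Phi$ is the unitary Fourier transform in the last coordinate, then $S_g=\Phi D_g\Phi^*$ for a diagonal unitary $D_g$. Let $R_j$ be the matrix of the permutation that exchanges the coordinates $u_j$ and $y$.

Given $j_1,\dots,j_{q-1}\in[h]$, consider
\[
M=S_{g_q}R_{j_{q-1}}S_{g_{q-1}}\cdots R_{j_1}S_{g_1}.
\]
This is a monomial of degree $q+1$ in the deterministic unitaries $\Phi$, $\Phi^*$ and $\Phi^*R_j\Phi$, with coefficients $D_{g_t}$. These unitaries form one family and $B$ forms the other. The pattern $\Delta[\mathring B\mathring M]$ has degree $m=q+2$.

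A \emph{route} for a point $x$ is a sequence of blocks $u^1,\dots,u^q$ from the block of $x$ to the block of $\beta x$, in which $u^{t+1}$ differs from $u^t$ at most in coordinate $j_t$. Two routes \emph{collide} if they use the same block at the same time $t$.

\begin{Lem}\label{route}
Let $I$ be a set of points, none fixed by $\beta$, that have pairwise non-colliding routes. Then $\sup_\bD\|\eps_N(\bD)\|_p^p\ge|I|/N$.
\end{Lem}

\begin{proof}
Follow the route of $x\in I$. At time $t<q$, choose $g_t(u^t)$ so that $S_{g_t}$ sets the last coordinate to $u^{t+1}_{j_t}$. Then $R_{j_t}$ moves the point to the block $u^{t+1}$. At time $q$, choose $g_q(u^q)$ so that the point arrives at $\beta x$. These choices are compatible because the routes do not collide. Thus $M(\beta x,x)=1$ for all $x\in I$, and \eqref{BM} applies.
\end{proof}

\subsection{Proof of Theorem \ref{Opt}}

\emph{Case 1.} Take $h=q=m-2$ and $j_t=t$. Let $u$ and $u'$ be the blocks of $x$ and $\beta x$. Call $x$ \emph{feasible} if $u_q=u'_q$. A feasible point has the route
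\[
u^t=(u'_1,\dots,u'_{t-1},u_t,\dots,u_q).
\]
The expected number of feasible points is $N/k$.

Suppose that two distinct feasible points $x,x'$ collide at time $t$. Their blocks then agree in the coordinates $t,\dots,q$, which leaves at most $N^2k^{-(q-t+1)}$ ordered pairs. For such a pair, $x$ is feasible with probability $1/k$. The blocks of $\beta x$ and $\beta x'$ must also agree in the $t$ coordinates $1,\dots,t-1,q$. Given $\beta x$, this has probability at most $k^{-t}$. The expected number of ordered pairs colliding at time $t$ is therefore at most $N^2k^{-(q+2)}=N/k$. Summing over $t$, we expect at most $qN/(2k)$ unordered colliding pairs.

Keep each feasible point independently with probability $1/q$. Then discard the fixed points of $\beta$ and one point of each colliding pair. The remaining set $I$ satisfies
\[
\E|I|\ge\frac N{qk}-\frac1q-\frac1{q^2}\,\frac{qN}{2k}\ge\frac N{4qk},
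\]
since $N/k\ge4$. We conclude by Lemma \ref{route}.

\smallskip
\emph{Case 2.} Take $h=m/2-1$, $q=2h$ and $(j_t)=(1,2,\dots,h,\dots,2,1)$. By the rearrangeability theorem for Bene\v s networks \cite{Ben}, every permutation of $\Z_k^h$ is a composition of $2h-1$ permutations, the $t$-th of which alters only coordinate $j_t$.

For each $x$, draw an edge from the block of $x$ to the block of $\beta x$. This gives a $k$-regular bipartite multigraph, which splits into $k$ perfect matchings by K\H onig's theorem. One of these matchings contains at least a fraction $1/k$ of the points not fixed by $\beta$. It defines a permutation of the blocks, whose factorization provides non-colliding routes. Lemma \ref{route} gives the lower bound $(1-1/N)/k\ge\frac12N^{-2/m}$.

\smallskip
\emph{Case 3.} Let $M$ be the $N\times N$ unitary Fourier matrix. By \eqref{BM}, $\E\|\Delta[\mathring B\mathring M]\|_1=(1-1/N)N^{-1/2}$. \qed

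\subsection{Sharpness of the hypotheses}\label{S:sharp}

Let $\Pi$ be the matrix with all entries $1/N$, and let both families consist of $A=N^{1/m}\Pi$. Then (H) holds and $\tr|A|^m=1$. For the alternating pattern with $m$ factors of degree one and identity coefficients,
\[
\eps_N=\big[(1-1/N)^m+(N-1)(-1/N)^m\big]I_N,
\]
whose norm tends to $1$. So for $p=1$, uniform integrability in Proposition \ref{UI} cannot be weakened to boundedness of the $m$-th moment.

Next, let $M$ be the matrix of the cyclic shift $x\mapsto x+1$ and let $0<\delta<1$. The event that $\beta x=x+1$ for all $x\le\lceil\delta N\rceil$ has probability at least $N^{-\lceil\delta N\rceil}$. On this event $\|\Delta[\mathring B\mathring M]\|_1\ge\delta$. Hence the speed $N\log N$ in \eqref{LD} is optimal. Conditioning on the event shows that Proposition \ref{Ent} fails for relative entropy $\lceil\delta N\rceil\log N$.

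\section{Proof of the theorems}\label{S:proof}

\subsection{Graph sums}

A \emph{weight} is a vector $c\in\mathbb C^N$ with entries of modulus at most $1$. We write $\|c\|_0$ for its number of nonzero entries. Let $G=(V,\mathsf E)$ be a finite directed multigraph, with a contraction $X_e$ on each edge and a weight $c_v$ on each vertex. Its \emph{graph sum} is
\begin{equation}\label{gs}
Q=\sum_{\phi:V\to[N]}\ \prod_{v\in V}c_v(\phi(v))\prod_{e=(v,v')\in\mathsf E}X_e(\phi(v),\phi(v')).
\end{equation}
Connectivity and degrees refer to the underlying undirected graph. The next lemma is an Eulerian form of the bound of \cite{MS}, and we include a direct proof.

\begin{Lem}\label{Euler}
If $G$ is connected and all its degrees are even, then $|Q|\le\|c_o\|_0$ for every $o\in V$.
\end{Lem}

\begin{proof}
We may assume that $G$ has an edge. Take an Euler circuit $v_0=o,v_1,\dots,v_k=o$. Let $X_1,\dots,X_k$ be the successive labels, transposed when an edge is traversed backwards. Then $Q$ is a sum over $x_0,\dots,x_{k-1}\in[N]$, subject to $x_i=x_j$ whenever $v_i=v_j$. For each such pair $i<j$, take an independent vector $\omega_{ij}$ of independent uniform signs, and write $\one_{x_i=x_j}=\E\,\omega_{ij}(x_i)\omega_{ij}(x_j)$. Place each weight $c_v$ at the first visit to $v$. We obtain
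\[
Q=\E\Tr(D_0X_1D_1\cdots D_{k-1}X_k),
\]
where the $D_i$ are diagonal contractions and $D_0$ has rank at most $\|c_o\|_0$.
\end{proof}

Fix a pattern with colors $\ell_1,\dots,\ell_n$. For a partition $\pi$ of $[n]$, let $v_i$ be the block containing $i$, and put $v_{n+1}=v_1$. Call $\pi$ \emph{admissible} if $v_i\ne v_{i+1}$ for all $i\le n$. In that case let $G_\pi$ be the graph whose vertices are the blocks, with an edge $e_i=(v_i,v_{i+1})$ of color $\ell_i$ for each $i\le n$. This graph is connected, has no loops, and has even degrees.

To \emph{split} a vertex $a$ along a color $\ell$ is to replace it by two vertices $a'$ and $a''$. The edges of color $\ell$ at $a$ are attached to $a'$, and the other edges at $a$ are attached to $a''$.

\begin{Lem}\label{split}
There are distinct vertices $a,b$ of $G_\pi$ and colors $\ell(a),\ell(b)$ such that splitting $a$ along $\ell(a)$ gives a connected graph, and so does splitting $b$ along $\ell(b)$.
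\end{Lem}

\begin{proof}
Choose $1\le i<j\le n+1$ with $v_i=v_j$ and $j-i$ minimal. Then $j\ge i+2$, and $e_i,\dots,e_{j-1}$ form a simple cycle, possibly of length two. It carries the distinct colors $\ell_i$ and $\ell_{i+1}$, so its color changes at two or more vertices. Let $a$ be one of them, and let $\ell(a)$ be the color of one of the two edges of the cycle at $a$. After splitting, the cycle becomes a path from $a'$ to $a''$, and every other vertex is still joined to $a'$ or $a''$. The same argument applies at a second vertex $b$.
\end{proof}

\subsection{Preliminary reductions}\label{S:red}

From here to the end of Section \ref{S:end} we work under the assumptions of Theorem \ref{Main}. Let $\sigma_1,\dots,\sigma_L$ be independent uniform permutations, independent of the matrices. Say that every family except possibly the first is invariant. Conjugating all the families $\bA_{N,\ell}^{\sigma_\ell}$ by $\sigma_1^{-1}$ produces a tuple with the original joint law. A simultaneous conjugation does not change $\cE_N(w)$. We may therefore replace each $\bA_{N,\ell}$ by $\bA_{N,\ell}^{\sigma_\ell}$ and then condition on the $\bA_{N,\ell}$. Thus \emph{the families are deterministic and are conjugated by independent uniform permutations.}

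Since the supremum runs over all coefficients, we can parametrize the inner ones as $D_{i,j}=\diag(\theta_{i,j})^{\sigma_{\ell_i}}$ for $0<j<d_i$. Here $\theta=(\theta_{i,j})$ is a tuple of $m-n$ weights. Define
\[
F_i(\theta)=\tfrac12(\mathrm{id}-\Delta)\Big[A^{(k_i(1))}_{N,\ell_i}\diag(\theta_{i,1})\cdots\diag(\theta_{i,d_i-1})A^{(k_i(d_i))}_{N,\ell_i}\Big],
\qquad X_i=F_i(\theta)^{\sigma_{\ell_i}}.
\]
The matrix $F_i(\theta)$ is a deterministic contraction with zero diagonal, and it is linear in each $\theta_{i,j}$. We have $\mathring M_i=2D_{i,0}X_iD_{i,d_i}$.

Let $\pi$ be admissible, with set of blocks $V$, and suppose that $|V|\le N$. Fix sizes $N_v\ge\lfloor N/|V|\rfloor\ge N/(2n)$ with $\sum_vN_v=N$. Let $T=(T_v)_{v\in V}$ be a partition of $[N]$ with $|T_v|=N_v$. Label the edge $e_i$ of $G_\pi$ by $X_i$, and set
\[
Z_{\pi,T}=\sup|Q|,
\]
where $Q$ is the graph sum \eqref{gs} and the supremum runs over $\theta$ and over weights $c_v$ supported in $T_v$. By Lemma \ref{Euler}, $Z_{\pi,T}\le N$. We write $\E_T$ for the uniform average over $T$.

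\begin{Lem}\label{dec}
For every realization of the permutations,
\[
N\cE_N(w)\le2^n(2n)^n\sum_\pi\E_TZ_{\pi,T},
\]
where the sum runs over the admissible partitions with at most $N$ blocks.
\end{Lem}

\begin{proof}
The quantity $N\|\eps_N(\bD)\|_1$ is the supremum of $|\Tr(C\mathring M_1\cdots\mathring M_n)|$ over diagonal contractions $C$. Merging adjacent diagonal matrices gives
\[
N\cE_N(w)\le2^n\sup_{\theta,c_1,\dots,c_n}\Big|\sum_{x_1,\dots,x_n}\prod_{i=1}^nc_i(x_i)X_i(x_i,x_{i+1})\Big|,\qquad x_{n+1}=x_1,
\]
where the $c_i$ are weights. Group the terms according to the partition $\pi$ that records which of the $x_i$ coincide. The $X_i$ have zero diagonal, so only admissible partitions contribute. The contribution of $\pi$ is the graph sum of $G_\pi$ with weights $c_v=\prod_{i\in v}c_i$, restricted to injective maps $\phi$.

For uniformly random $T$, consider the event that $\phi(v)\in T_v$ for all $v$. It is empty if $\phi$ is not injective. For every injective $\phi$ it has the same probability
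\[
\alpha=\frac{\prod_vN_v}{N(N-1)\cdots(N-|V|+1)}\ge(2n)^{-n}.
\]
The injective sum therefore equals $\alpha^{-1}$ times the average over $T$ of the graph sum with weights $c_v\one_{T_v}$.
\end{proof}

\subsection{The main estimate}

Fix $\pi$ and $T$, and let $a,b$ be given by Lemma \ref{split}. Collect the weights $\theta_{i,j}$ and the weights $c_v$ with $v\notin\{a,b\}$ in a single tuple $z$. The number of weights in $z$ is
\[
q=(m-n)+(|V|-2)\le m-2\le r-1.
\]
The graph sum $Q$ is linear in each of these weights, and also in $c_a$ and in $c_b$. Write
\[
Q=\sum_{x\in T_a}c_a(x)f_x(z,c_b)=\sum_{y\in T_b}c_b(y)g_y(z,c_a).
\]
For $1\le s\le N$, define
\[
W_s=\sup\Big\{\prod_{x\in S}|f_x(z,c_b)|^2:\ S\subset T_a,\ |S|=s,\ \|c_b\|_0\le s,\ z\text{ arbitrary}\Big\},
\]
with $W_s=0$ if $s>N_a$. Define $W'_s$ in the same way from the $g_y$, exchanging $a$ and $b$. Set
\[
\gamma=8e^3n,\qquad s_0=\gamma N^{1-1/r}.
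\]

\begin{Lem}\label{mom}
Both $\E W_s$ and $\E W'_s$ are at most $(s_0/s)^{rs}$.
\end{Lem}

\begin{proof}
By symmetry it suffices to treat $W_s$, and we may assume $s\le N_a$.

\emph{Step 1: fixed coefficients.} Fix deterministic $z$ and $c_b$ with $\|c_b\|_0\le s$. We claim that
\begin{equation}\label{fixed}
\E\sum_{S\subset T_a,\,|S|=s}\ \prod_{x\in S}|f_x(z,c_b)|^2\le\Big(\frac{2ne^2}N\Big)^s.
\end{equation}
Let $\ell=\ell(a)$. Let $\tau$ be an independent uniform permutation of $T_a$, extended by the identity on the rest of $[N]$. Replacing $\sigma_\ell$ by $\sigma_\ell\tau$ preserves the joint law of the permutations. We make this replacement and condition on $\sigma_1,\dots,\sigma_L$.

Split $a$ along $\ell$, and keep the labels $X_i$ and the weights $c_v$, $v\ne a$. For $x,x'\in T_a$, let $Y(x,x')$ be the sum \eqref{gs} for the split graph, restricted to $\phi(a'')=x$ and $\phi(a')=x'$, with no weight at $a'$ or $a''$. The matrix $Y$ does not depend on $\tau$. The vertices other than $a$ take their values outside $T_a$, where $\tau$ is the identity. Hence the replacement changes only the index at $a$ of the edges of color $\ell$, and it turns $f_x$ into $Y(x,\tau x)$.

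Put $\rho_x=\sum_{x'\in T_a}|Y(x,x')|^2$. Then $\sum_{x\in T_a}\rho_x$ is itself a graph sum. Its graph consists of two copies of the split graph, glued at $a'$ and at $a''$. The second copy carries the complex conjugate labels and weights, and both glued vertices carry the weight $\one_{T_a}$. This graph is connected by Lemma \ref{split}, and all its degrees are even. Lemma \ref{Euler}, applied at one copy of $b$, gives
\begin{equation}\label{mass}
\sum_{x\in T_a}\rho_x\le\|c_b\|_0\le s.
\end{equation}

The restriction of $\tau$ to $S$ is uniform among the injections of $S$ into $T_a$. There are $N_a(N_a-1)\cdots(N_a-s+1)\ge(N_a!)^{s/N_a}\ge(N_a/e)^s$ of them. Therefore
\[
\E_\tau\sum_{|S|=s}\prod_{x\in S}|Y(x,\tau x)|^2
\le\Big(\frac e{N_a}\Big)^s\sum_{|S|=s}\prod_{x\in S}\rho_x
\le\Big(\frac e{N_a}\Big)^s\frac{(\sum_x\rho_x)^s}{s!}
\le\Big(\frac{e^2}{N_a}\Big)^s,
\]
by \eqref{mass} and $s!\ge(s/e)^s$. As $N_a\ge N/(2n)$, this proves \eqref{fixed}.

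\emph{Step 2: the supremum.} Fix $S$, and fix a set $S'\subset[N]$ of size $s$. Restrict $c_b$ to be supported in $S'\cap T_b$. The product $P=\prod_{x\in S}f_x(z,c_b)$ is a polynomial in the free coordinates of $z$ and $c_b$, homogeneous of degree $s$ in each of these $q+1$ vectors. Its number of monomials is at most
\[
\mathcal N=\binom{N+s-1}s^q\binom{2s-1}s\le\Big(\frac{2eN}s\Big)^{(r-1)s}4^s.
\]
Let $\mu_{S'}$ be the law under which the free coordinates are independent and uniform on the unit circle. The monomials are orthonormal for $\mu_{S'}$, and they are bounded by $1$ on the set of weights. By Cauchy--Schwarz, $\sup|P|^2\le\mathcal N\int|P|^2\,d\mu_{S'}$. Hence
\[
W_s\le\mathcal N\sum_{|S'|=s}\int\sum_{|S|=s}\prod_{x\in S}|f_x(z,c_b)|^2\,d\mu_{S'}.
\]
There are at most $(eN/s)^s$ sets $S'$. Taking expectations and using \eqref{fixed} and $2e\le\gamma$, we get
\[
\E W_s\le\Big[\frac{8e^3n}s\Big(\frac{2eN}s\Big)^{r-1}\Big]^s\le\Big(\frac{\gamma^rN^{r-1}}{s^r}\Big)^s=\Big(\frac{s_0}s\Big)^{rs}.\qedhere
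\]
\end{proof}

\begin{Lem}\label{peel}
For every real $u\ge2s_0$, we have $\Prob(Z_{\pi,T}>7\kappa u)\le3(s_0/u)^{ru}$.
\end{Lem}

\begin{proof}
We may assume $u<N$. Consider the event that $W_s$ and $W'_s$ are at most $(u/s)^{rs}$ for all integers $s$ with $u<s\le N$. By Markov's inequality and Lemma \ref{mom}, its complement has probability at most
\[
2\sum_{s>u}(s_0/u)^{rs}\le3(s_0/u)^{ru},
\]
because $(s_0/u)^r\le1/4$. We work on this event.

Let $Z_s$ be the supremum of $|Q|$ under the additional constraints $\|c_a\|_0\le s$ and $\|c_b\|_0\le s$. Then $Z_N=Z_{\pi,T}$, and $Z_{\lfloor u\rfloor}\le u$ by Lemma \ref{Euler}. Let $s>u$, and take $z,c_a,c_b$ satisfying the constraints for $Z_s$.

If $\|c_a\|_0=s$, the bound on $W_s$ provides a point $x$ in the support of $c_a$ with $|f_x(z,c_b)|\le(u/s)^{r/2}$. Setting $c_a(x)=0$ changes $Q$ by at most this amount. Next, if $\|c_b\|_0=s$, the bound on $W'_s$, applied with the new $c_a$, lets us delete one coordinate of $c_b$ at the same cost. It follows that $Z_s\le Z_{s-1}+2(u/s)^{r/2}$. Summing over $s$,
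\begin{equation}\label{int}
Z_{\pi,T}\le u+2+2\int_u^N(u/s)^{r/2}\,ds.
\end{equation}
The integral is at most $2u$ if $r\ge3$, and at most $u\log N$ if $r=2$. In both cases $Z_{\pi,T}\le7\kappa u$.
\end{proof}

\subsection{Proof of Theorem \ref{Main}}\label{S:end}

Let $t\ge2N^{-1/r}$ and $u=\gamma tN$. Then $u\ge2s_0$ and $(s_0/u)^r=(Nt^r)^{-1}\le1/4$. Put
\[
R=n^{-n}\sum_\pi\E_T\big(Z_{\pi,T}-7\kappa u\big)_+.
\]
There are at most $n^n$ partitions of $[n]$, so Lemma \ref{dec} gives
\[
N\cE_N(w)\le(2n)^{2n}(7\kappa u+R).
\]
Since $Z_{\pi,T}\le N$, Lemma \ref{peel} gives $\E R\le3N(Nt^r)^{-\gamma tN}$. From $r\ge2$ we have $t^2N\ge4$, and thus $3/t\le tN\le(Nt^r)^{tN}$. Markov's inequality yields
\[
\Prob(R>tN)\le\frac3t\,(Nt^r)^{-\gamma tN}\le(Nt^r)^{-tN}.
\]
When $R\le tN$, we have $\cE_N(w)\le(2n)^{2n}(7\gamma+1)\kappa t\le C_n\kappa t$. This proves \eqref{tail}.

For the expectation, take $t=2N^{-1/r}$ and recall that $\cE_N(w)\le2^n$. Since $4^{-tN}\le1/(tN)\le t$, we obtain
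\[
\E\,\cE_N(w)\le C_n\kappa t+2^n4^{-tN}\le2C_n\kappa t.
\]
This completes the proof. \qed

\begin{Rk}\label{m2}
If $m=2$, then $q=0$ and Lemma \ref{mom} also holds with $r=1$ and $s_0=\gamma$. For $u\ge2\gamma$, the argument leading to \eqref{int} then gives $\Prob(Z_{\pi,T}>7\sqrt{uN})\le4(\gamma/u)^u$. Integrating in $u$ and using Lemma \ref{dec}, we find $\E\,\cE_N(w)=O(N^{-1/2})$.
\end{Rk}

\subsection{Proof of Theorem \ref{First} and Corollary \ref{Ultra}}

At $t=2N^{-1/r}$, the right side of \eqref{tail} is at most $4^{-2\sqrt N}$, uniformly in $r$. This is summable. After rescaling the matrices, the Borel--Cantelli lemma and \eqref{Lp} give the upper bounds of Theorem \ref{First}. The lower bound is Theorem \ref{Opt}: by Section \ref{S:red}, the deterministic family used there can be made permutation invariant without changing the law of the supremum.

The same argument with $r=\max(3,m-1)=o(\log N)$ proves the first part of Corollary \ref{Ultra}, because then $N^{-1/r}\to0$.

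For the second part, enlarge the families so that they are closed under adjoints. There are countably many patterns, so almost surely $\cE_N(w)\to0$ for all of them. Fix such a realization and any $\mathcal U$. Each element of $\cD_{\mathcal U}$ is represented by a bounded sequence of diagonal matrices, and the conditional expectation onto $\cD_{\mathcal U}$ is induced by $\Delta$. Hence every alternating product of centered monomials with coefficients in $\cD_{\mathcal U}$ has conditional expectation zero. By linearity and Kaplansky's density theorem, the $\mathcal A_\ell$ are free over $\cD_{\mathcal U}$. \qed

\subsection{Proof of Propositions \ref{UI} and \ref{Ent}}

For Proposition \ref{UI}, replace each matrix $A$ by $A\one_{|A|\le R}$. This operation commutes with conjugation by permutations, so (H) is preserved. Let $\eps_N^R$ be the resulting matrix. For fixed $R$, Theorem \ref{Main} and \eqref{Lp} show that $\E\sup_\bD\|\eps_N^R(\bD)\|_p^p\to0$.

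Write $A_1,\dots,A_m$ for the matrices in the pattern, listed with repetition, and put $\|A\|_*=(\E\tr|A|^{mp})^{1/(mp)}$. The map $\Delta$ contracts every Schatten norm. We replace the $A_j$ one at a time and apply H\"older's inequality, first for the trace and then for the expectation. This gives
\[
\Big(\E\sup_\bD\|\eps_N(\bD)-\eps_N^R(\bD)\|_p^p\Big)^{1/p}
\le2^n\sum_{j=1}^m\big\|A_j\one_{|A_j|>R}\big\|_*\prod_{i\ne j}\|A_i\|_*.
\]
By hypothesis the right side vanishes as $N\to\infty$ and then $R\to\infty$. For the last assertion of the proposition, truncate the $m+n$ coefficients at level $R$ as well, and use the exponent $(2m+n)p$ in place of $mp$. The truncated coefficients are bounded, so they are covered by the supremum.

For Proposition \ref{Ent}, we use the standard inequality
\[
\mathbb Q_N(\Omega)\log\frac1{\Prob_N(\Omega)}\le H(\mathbb Q_N|\Prob_N)+\log2,
\]
valid for every event $\Omega$. With $\Omega=\{\cE_N(w)>\delta\}$, the bound \eqref{LD} gives $\mathbb Q_N(\Omega)\to0$. Since $\mathbb Q_N$ is absolutely continuous with respect to $\Prob_N$, we have $\cE_N(w)\le2^n$ under $\mathbb Q_N$ too, and the result follows. \qed

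\subsection{Proof of Proposition \ref{Res}}

Suppose first that the matrices are contractions. Let $\delta_N(m)$ be the supremum of $\|\Delta W(A)-EW(a)\|_1$ over all monomials $W$ of degree at most $m$ in the $L$ variables, with diagonal contractions as coefficients. We show by induction on $m$ that $\E\delta_N(m)\to0$. Clearly $\delta_N(0)=0$.

Write $W=M_1\cdots M_n$, where the $M_i$ are monochromatic and consecutive colors differ. Then $\Delta M_i(A)=EM_i(a)$, which settles the case $n=1$. For $n\ge2$, expand $\prod_i(M_i-\Delta M_i(A))$. The result is $W$ plus $2^n-1$ signed monomials of lower degree, whose coefficients are again diagonal contractions. Evaluated at $a$, the product has conditional expectation zero by freeness. Consequently
\[
\delta_N(m)\le\max_w\cE_N(w)+2^m\delta_N(m-1),
\]
where the maximum runs over the finitely many patterns of degree at most $m$. Theorem \ref{Main} completes the induction.

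Suppose next that $\|A_{N,\ell}\|\le R$ for all $\ell$. Let $X$ denote either $\sum_\ell A_{N,\ell}$ or $\sum_\ell a_\ell$. Put $h=LR$, $y=h^2/\eta$ and $D=(\Lambda+iy)^{-1}$. Then
\[
(\Lambda-X)^{-1}=\sum_{j\ge0}\big[D(X+iy)\big]^jD,
\qquad\|D(X+iy)\|\le\frac{\sqrt{h^2+y^2}}{\eta+y}<1.
\]
The series converges uniformly in $N$ and $\Lambda$. Each term is a finite sum of monomials whose diagonal coefficients are bounded uniformly in $N$ and $\Lambda$. The previous step, after rescaling, proves the proposition in this case.

In general, replace $A_{N,\ell}$ by $A_{N,\ell}\one_{|A_{N,\ell}|\le R}$. In both algebras, this changes $X$ by an operator whose support projection has trace at most
\[
\xi=\sum_\ell\tr\one_{|A_{N,\ell}|>R}.
\]
By the resolvent identity, the change in the resolvent also has a left support of trace at most $\xi$, and its operator norm is at most $2/\eta$. Its $\|\cdot\|_1$-norm is therefore at most $2\xi/\eta$, uniformly in $\Lambda$. Both $\Delta$ and $E$ contract this norm. By tightness, $\limsup_N\E\xi\to0$ as $R\to\infty$, which concludes the proof. \qed

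\end{document}
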